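\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Topological Equivalence of Harper and Fibonacci Bose-Hubbard Chains\\ at Arbitrary Modulation Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Harper-type and Fibonacci-type Bose-Hubbard chains are topologically equivalent when the filling equals the modulation frequency and the repulsion $U$ exceeds a finite threshold. The result holds for every irrational frequency and every nonzero modulation strength. The many-body gap is bounded below uniformly in the system size, the rational approximant, the boundary twist, the modulation phase and the deformation parameter $\beta\in[0,\infty]$, and the Chern number is one. The main step is a nonperturbative theorem that the principal gap of a quasiperiodic chain is open for a class of single-well modulations, with no smoothness or Diophantine assumption.
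\end{abstract}

\maketitle

\paragraph{Introduction.---}
Quasiperiodic chains carry the topological invariants of two-dimensional quantum Hall systems, with the phase of the modulation acting as a second momentum.\cite{TKNN,Kraus} The two standard examples are the Harper and Fibonacci models. Kraus and Zilberberg introduced a deformation between them and argued that it preserves the bulk gaps.\cite{KZ} This is not automatic: at rational frequencies, topological transitions can occur along such a deformation.\cite{AmitDana}

Ultracold atoms raise the same question for interacting bosons, which form an incommensurate charge density wave (ICDW) when the filling matches the frequency.\cite{Roux} Matsuda, Tezuka and Kawakami found numerically that the ICDW has Chern number one and stays gapped along the deformation.\cite{MTK} Their gap calculations used one frequency, one modulation strength and at most 13 sites.

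Rigorous results have since covered parts of this problem. Without interaction, all allowed gaps are open for Sturmian potentials\cite{DGY,BBL} and for the almost Mathieu operator (see Ref.~\onlinecite{AYZ}, and the review in Ref.~\onlinecite{GJY} for critical coupling). Other gap-opening theorems treat cosine-like potentials at large coupling\cite{GWX} and analytic potentials at so-called Type I energies.\cite{LXZ,GJY} They give no bound along a path whose endpoint is discontinuous. With interaction, Mastropietro proved that gaps persist for weakly interacting fermions in a weak cosine potential with Diophantine frequency.\cite{Mastropietro} General stability theorems for fermions take the one-particle gap as a hypothesis.\cite{Hastings,DRS} We know of no earlier proof of a gap along the whole deformation at arbitrary coupling, even without interaction.

In this Letter we give such a proof for the Bose-Hubbard chain. After stating the result, we introduce monotone barriers for the Pr\"ufer angle and use them to open the gap in the hard-core limit. We then carry the gap to finite $U$, and finally apply both steps to the Harper-Fibonacci path.

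\paragraph{Model Hamiltonian.---}
On a ring of $L$ sites, with the hopping as the unit of energy, let
\begin{gather}
\hat{\mathcal H}=-\sum_{j=0}^{L-1}\big(e^{i\theta_j}\hat b_{j+1}^\dagger\hat b_j+\mathrm{H.c.}\big)
+\sum_{j=0}^{L-1}\Big[\lambda V_j\hat n_j+\frac U2\hat n_j(\hat n_j-1)\Big],\label{H}\\
V_j=\frac{\tanh\{\beta[\cos(2\pi jp/L+\phi)-\cos(\pi p/L)]\}}{\tanh\beta}.\label{V}
\end{gather}
The twist is $\theta_{L-1}=\theta$, and the other $\theta_j$ vanish. The fraction $p/L$ approximates an irrational frequency $b$ and need not be in lowest terms. The Harper ($\beta=0$) and Fibonacci ($\beta=\infty$) potentials are the pointwise limits of \eqref{V}. Up to a shift of $\phi$ and a multiple of the particle number, this is the model of Ref.~\onlinecite{MTK}.

Let $E_N$ and $\Psi$ be the $N$-particle ground energy and ground state. The Chern number is
\begin{equation}
C=\frac1{2\pi i}\int_0^{2\pi}\!d\theta\int_0^{2\pi}\!d\phi\,
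\big[\langle\partial_\theta\Psi|\partial_\phi\Psi\rangle-\langle\partial_\phi\Psi|\partial_\theta\Psi\rangle\big].
\end{equation}

\begin{theorem}\label{main}
Let $b\in(0,1)$ be irrational and $\lambda\ne0$. There are $\delta_0,\Delta,U_0>0$, depending only on $b$ and $\lambda$, with the following property. If $|p/L-b|<\delta_0$, $N=p$ and $U\ge U_0$, then for all $\theta,\phi$ and all $\beta\in[0,\infty]$:

(i) the $N$-particle ground state is unique, with a gap of at least $\Delta$;

(ii) $E_{N+1}+E_{N-1}-2E_N\ge\Delta-2\pi^2/L$;

(iii) $C=1$ if $\beta<\infty$.

\noindent The same holds for $N=L-p$, with $C=-1$.
\end{theorem}

At $\beta=\infty$ the potential is discontinuous in $\phi$, so $C$ is defined there only as a limit.

\paragraph{Methods.---}
At $U=\infty$ the Jordan-Wigner transformation reduces the problem to the one-particle operator
\begin{equation}
(h_{v,b,x}\psi)_j=-\psi_{j+1}-\psi_{j-1}+v(x+jb)\psi_j .
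\end{equation}
We call a bounded $1$-periodic function $v$ a \emph{well} if it is nondecreasing on $[0,\frac12]$ and nonincreasing on $[\frac12,1]$. A well is \emph{regular} if it is continuous at $0$ and $\frac12$, and either is strictly monotone on both halves or takes exactly two values.

Write $e(s)=(-\cos\pi s,\sin\pi s)$. The transfer matrix $T_a(u,u')=(u',au'-u)$, with $a=v-E$, defines the Pr\"ufer map $F_a$ by
\[
T_ae(s)=\kappa_a(s)\,e(F_a(s)),\qquad \kappa_a(s)>0,\qquad F_a(0)=\tfrac12 .
\]
It is an increasing diffeomorphism of $\mathbb R$ with $F_a(s+1)=F_a(s)+1$. It is independent of $a$ at integer $s$ and strictly decreasing in $a$ elsewhere. Computing a Wronskian gives
\begin{equation}
\kappa_a(s)\kappa_{a'}(t)\sin\pi\big(F_{a'}(t)-F_a(s)\big)=\sin\pi(t-s)+(a-a')\sin\pi s\,\sin\pi t .\label{W}
\end{equation}
The mean advance of $s$ per site, or rotation number, equals the integrated density of states (IDS).\cite{DS}

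A \emph{pair of barriers} for $(v,b,E)$ consists of nondecreasing functions $\alpha,\eta$ on $\mathbb R$ that gain $1$ under $x\to x+1$, satisfy $(x-\frac12)\alpha(x)\ge0$ and $x\,\eta(x)\ge0$, and obey
\begin{equation}
\alpha(x+b)\le F_{v(x)-E}(\alpha(x)),\qquad \eta(x+b)\ge F_{v(x)-E}(\eta(x))\label{bar}
\end{equation}
almost everywhere. Thus $\alpha$ has its node at the top of the potential and $\eta$ at the bottom. Together they pin the rotation number to $b$. We shall show that barriers exist and that one of the inequalities has room to spare, which opens a gap.

\paragraph{Existence of Barriers.---}
We begin with a discrete statement. Let $M$ be odd and $K$ even, with $0<K<M$. Let $a_j$ have period $2M$, be nondecreasing on $[0,M]$ and be nonincreasing on $[M,2M]$. Put $F_j=F_{a_j}$. An odd (even) \emph{profile} is a nondecreasing sequence on the odd (even) integers that gains $1$ under $j\to j+2M$.

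\begin{lemma}\label{alt}
There is an odd profile $\alpha$ with $\alpha_M=0$ and $\alpha_{j+K}\le F_j(\alpha_j)$ for all odd $j$, or an even profile $\eta$ with $\eta_0=0$ and $\eta_{j+K}\ge F_j(\eta_j)$ for all even $j$.
\end{lemma}

\begin{proof}
Consider odd profiles $\alpha$ with $\alpha_M=0$ and even profiles $\gamma$ with $\gamma_0=\frac12$. Both form compact convex sets. Define
\[
f_j=F_j(\alpha_j),\qquad g_j=F_j^{-1}(\gamma_j),\qquad \hat f_j=\min_{i\ge j}f_i,\qquad \hat g_j=\min_{i\ge j}g_i ,
\]
where $i$ has the parity of $j$. Then $\hat f$ and $\hat g$ are profiles, with $\hat f_M=f_M=\frac12$ and $\hat g_0=g_0=0$. The monotonicity of $a$ makes $f$ nondecreasing on $[M,2M]$ and $g$ nondecreasing on $[0,M]$.

If $\alpha_{j+K}\le\hat f_j$ for all $j$, the first alternative holds. If $\gamma_j\le\hat g_{j+K}$ for all $j$, the second holds with $\eta=\hat g$. Suppose that the lemma is false. By compactness there is then a $\tau>0$ such that, for all $\alpha$ and $\gamma$,
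\begin{equation}
\max_j(\alpha_{j+K}-\hat f_j)>\tau,\qquad \max_j(\gamma_j-\hat g_{j+K})>\tau .\label{fail}
\end{equation}

\emph{Step 1: a fixed point.} We find $\alpha,\gamma$ and $\sigma,\sigma'>0$ with
\begin{equation}
\alpha_j=\min(0,\hat f_{j-K}+\sigma)\quad(-M<j\le M),\qquad
\gamma_j=\min(\tfrac32,\hat g_{j+K}+\sigma')\quad(0<j\le2M),\label{fix}
\end{equation}
and with two further properties.

(P1) If $0<j\le M$ and $g_{j+1}>\hat g_{M+1}$, then $\alpha_j=0$. If $M<j\le2M$ and $f_{j+1}>\hat f_{2M+1}$, then $\gamma_j=\frac32$.

(P2) $\alpha_j=\hat f_{j-K}+\sigma$ unless $\hat g_{j-1}=\hat g_{j+1}$, and $\gamma_j=\hat g_{j+K}+\sigma'$ unless $\hat f_{j-1}=\hat f_{j+1}$.

Let $u$ be the least odd $j\in(0,M]$ with $g_{j+1}\ge\hat g_{M+1}$. Let $u'\ge u$ be the least with strict inequality, or $M$ if there is none. Define even $w\le w'$ in $(M,2M]$ in the same way, by comparing $f_{j+1}$ with $\hat f_{2M+1}$. With $z^\tau=\max(\tau,z)$, put
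\[
I=\big[(-\hat f_{u'-K})^\tau,\,(-\hat f_{u-K})^\tau\big],\qquad
I'=\big[(\tfrac32-\hat g_{w'+K})^\tau,\,(\tfrac32-\hat g_{w+K})^\tau\big].
\]
For $\sigma,\sigma'\in[\tau,\tau+2]$, send $(\alpha,\gamma,\sigma,\sigma')$ to the set $\{\tilde\alpha\}\times\{\tilde\gamma\}\times I\times I'$. Here $\tilde\alpha_M=0$ and $\tilde\gamma_{2M}=\frac32$, and the other entries are the right sides of \eqref{fix}, truncated from below at $-1$ and $\frac12$ respectively. In a limit, $u,w$ can only decrease and $u',w'$ can only increase. The map therefore has a closed graph, and Kakutani's theorem gives a fixed point.

At the fixed point $\sigma\ge-\hat f_{u'-K}\ge-\hat f_{M-K}$. Hence the truncation is inactive, and the statements about $\alpha$ in \eqref{fix} and (P1) hold. By \eqref{fail} we have $\sigma>\tau$, so $\sigma\le-\hat f_{u-K}$. Thus $\alpha_j=\hat f_{j-K}+\sigma$ for $-M<j\le u$. Since $g$ is nondecreasing on $[0,M]$, $\hat g$ is constant on $[u+1,M+1]$. This proves (P2) for $\alpha$. The argument for $\gamma$ is the same.

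\emph{Step 2: signs.} Let $j^*$ be the least index attaining the minimum that defines $\hat f_j$ or $\hat g_j$. Call $j$ \emph{tight} if $j^*=j$. For a tight $l\in(0,2M]$ and $m=(l+1)^*$, one of the following holds:
\[
\text{(a) the angle at $l$ ($\alpha_l$ or $g_l$) is an integer;}\qquad
\text{(b) } l<m\le M;\qquad \text{(c) } M<l<m\le2M .
\]
Indeed, $M$ and $2M$ are tight, so (b) and (c) can both fail in only two ways. If $l$ is odd and $l\le M<m$, then $l=M$ or $g_{l+1}>\hat g_{M+1}$, so $\alpha_l=0$ by (P1). If $l$ is even and $M<l\le2M<m$, then $l=2M$ or $f_{l+1}>\hat f_{2M+1}$, so $g_l=1$.

It follows that, for tight $l$,
\begin{align}
l\text{ even}:&\quad \alpha_m\ge g_l\ \Longrightarrow\ \hat f_{l+1}\ge\gamma_l,\label{I}\\
l\text{ odd}:&\quad \gamma_m\ge f_l+1\ \Longrightarrow\ \hat g_{l+1}\ge\alpha_l+1,\label{II}
\end{align}
and that a strict hypothesis gives a strict conclusion. For \eqref{I} it suffices that $F_m(g_l)\ge F_l(g_l)$. This holds in cases (a) and (c), while in case (b) the hypothesis forces $g_l=0$. For \eqref{II} it suffices that $F_m(\alpha_l)\le F_l(\alpha_l)$. This holds in cases (a) and (b), while in case (c) the hypothesis and $\gamma_m\le\frac32$ force $\alpha_l=0$.

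\emph{Step 3: four staircases.} For an odd profile $s_j$ and an even profile $t_j$, let $\Gamma(s,t)$ be the graph in the $(s,t)$ plane of the step function equal to $t_j$ on $(s_{j-1},s_{j+1})$, with its jumps filled in. With $\alpha^*_j=\alpha_{j^*}$ and $\gamma^*_j=\gamma_{j^*}$, put
\[
\Gamma_1=\Gamma(\alpha^*,\hat g),\qquad\Gamma_2=\Gamma(\alpha,\hat g),\qquad
\Gamma_3=\Gamma(\hat f,\gamma),\qquad\Gamma_4=\Gamma(\hat f,\gamma^*).
\]
Then $\Gamma_1$ lies weakly below $\Gamma_2$, and $\Gamma_3$ lies weakly below $\Gamma_4$. The exceptions in (P2) concern segments of length zero, so
\begin{equation}
\Gamma_2=\Gamma_3+(\sigma,-\sigma').\label{shift}
\end{equation}
We claim that all four curves lie in the strip $0<t-s<1$. We first show that $0\le t-s\le1$ on $\Gamma_2$.

Suppose that $\alpha_{j+1}>\hat g_j$ for some even $j$. This is impossible for $j\in[0,M)$ modulo $2M$. Take the largest such $j<2M$. Then $\hat g_j<\hat g_{j+2}$, so $j$ is tight, and \eqref{I} gives $\gamma_j<\hat f_{j+1}\le\frac32$. Hence $\gamma_j=\hat g_{j+K}+\sigma'$. Let $l$ be the last index with $\hat g_l=\hat g_{j+K}$. By (P2),
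\[
\alpha_{l+1}=\hat f_{l+1-K}+\sigma>\gamma_j>\hat g_l .
\]
Also $\hat g_l+\sigma'<\frac32\le\hat g_{2M+K}+\sigma'$, so $j<l<2M+K<3M$. This contradicts the choice of $j$.

Suppose next that $\hat g_{j+1}>\alpha_j+1$ for some odd $j$. This requires $j\in(0,M)$ modulo $2M$. Take the least such $j>0$. Then $\alpha_j<0$, so $\alpha_j=\hat f_{j-K}+\sigma$. Let $l$ be the last index with $\hat f_l=\hat f_{j-K}$. It is tight, and $-M<l<M-K$ because $\hat f_{M-K}+\sigma\ge0$. By (P2),
\[
\gamma_{l+1}=\hat g_{l+1+K}+\sigma'>\hat g_{j+1}>f_l+1 .
\]
So \eqref{II} gives $\hat g_{l+1}>\alpha_l+1$, and therefore $l\ge j$. Now $\alpha_{l+K}=\alpha_j\le\alpha_l$ and $a_{l+K}\ge a_l$. Thus $f_{l+K}\le f_l$, contrary to the choice of $l$.

By \eqref{shift}, $t-s>0$ on $\Gamma_3$. The minimum of $t-s$ on $\Gamma_1$ is attained at a corner $(\alpha^*_{l+1},g_l)$ with $l$ tight, so \eqref{I} gives $t-s>0$ on $\Gamma_1$. Likewise the maximum on $\Gamma_4$ is attained at a corner $(f_l,\gamma^*_{l+1})$ with $l$ tight. The strict form of \eqref{II} gives $t-s\le1$ on $\Gamma_4$, hence on $\Gamma_3$. Then \eqref{shift} gives $t-s<1$ on $\Gamma_2$, and \eqref{II} gives $t-s<1$ on $\Gamma_4$. The claim follows.

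\emph{Step 4: an area inequality.} For a staircase in the strip, define over one period
\[
\mathcal A(\Gamma)=-\pi\int_\Gamma\cot\pi(t-s)\,ds
=\sum_{j\ \rm even}\log\frac{\sin\pi(t_j-s_{j+1})}{\sin\pi(t_j-s_{j-1})}.
\]
The integrand $-\pi\cot\pi(t-s)$ is strictly increasing in $t$, so Step 3 gives
\begin{equation}
\mathcal A(\Gamma_1)\le\mathcal A(\Gamma_2)<\mathcal A(\Gamma_3)\le\mathcal A(\Gamma_4).\label{area}
\end{equation}
On the other hand, $\Gamma_4$ is obtained from $\Gamma_1$ by applying $F_{j^*}$ to the $j$th entry, for each $j$. Apply \eqref{W} at every corner. Each factor $\kappa$ occurs once in a numerator and once in a denominator, so
\[
\mathcal A(\Gamma_4)-\mathcal A(\Gamma_1)=\sum_{l=1}^{2M}r_l,\qquad
r_l=(-1)^l\log\Big[1+\frac{(a_{i^*}-a_{j^*})\sin\pi\alpha_{i^*}\sin\pi g_{j^*}}{\sin\pi(g_{j^*}-\alpha_{i^*})}\Big],
\]
where $i$ and $j$ are the odd and even members of $\{l,l+1\}$.

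If $l$ is tight, $r_l$ has the sign of $(a_m-a_l)\sin\pi\alpha_{i^*}\sin\pi g_{j^*}$. This vanishes in case (a). In case (b), $a_m\ge a_l$ and the product of sines is nonpositive. In case (c), $a_m\le a_l$ and the product is nonnegative. So $r_l\le0$. If $l$ is not tight, then $l^*=(l+2)^*$ and $r_l+r_{l+1}=0$. Every positive term of the cyclic sum is therefore cancelled by its successor. The sum is nonpositive, contradicting \eqref{area}.
\end{proof}

\begin{lemma}\label{exist}
For every well $v$ and every $b\in(0,\frac12)$, a pair of barriers exists at some $E$ with $|E|\le\|v\|_\infty+2$.
\end{lemma}

\begin{proof}
Take $a_j=v(j/2M)-E$ and $b'=K/2M$. The energies at which each alternative of Lemma \ref{alt} holds form a closed set, and the two sets cover $\mathbb R$. The angle of the vector $(\sin\pi(x-b'),\sin\pi x)$ increases with $x$ and solves the recursion exactly for $a=2\cos\pi b'$. Its translates show that the first set contains $\|v\|_\infty+2$ and the second contains $-\|v\|_\infty-2$. By connectedness the sets meet between these values. Extend the two profiles to step functions of $x=j/2M$, and let $M\to\infty$ with $b'\to b$. Helly's selection theorem gives limits that satisfy \eqref{bar} outside a countable set.
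\end{proof}

\paragraph{Principal Gap in the Hard-Core Limit.---}
The next lemma is a quasiperiodic counterpart of the fact that a nonconstant symmetric single well opens the first instability interval of Hill's equation.\cite{Huang}

\begin{lemma}\label{rigid}
If $v$ is regular and $b\in(0,\frac12)$ is irrational, a pair of barriers cannot satisfy both relations in \eqref{bar} with equality almost everywhere.
\end{lemma}

\begin{proof}
Suppose that it does. Let $Z_\alpha$ and $Z_\eta$ be the arcs of the circle, possibly empty, on which $\alpha$ and $\eta$ are integers. Since $F_a(0)=\frac12$, each has length at most $b<\frac12$.

Put $k(x)=\kappa_{v(x)-E}(\alpha(x))$, $k'(x)=\kappa_{v(x)-E}(\eta(x))$ and $w=\sin\pi(\eta-\alpha)$. By \eqref{W}, $w(x)=k(x)k'(x)w(x+b)$ a.e. If $w=0$ a.e., then $\eta-\alpha$ is a constant integer by ergodicity. It is nonnegative on $(0,\frac12)$ and at most $1$ on $(\frac12,1)$. Either value, $0$ or $1$, forces $\alpha=0$ on a half circle, which is impossible. So $w$ has one sign and is bounded away from zero on some interval. Finitely many translates of this interval by multiples of $b$ cover the circle, so the same holds a.e. on the circle. In particular $Z_\alpha\cap Z_\eta$ has measure zero.

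Let $p/q$ be a convergent of $b$ and $\delta=qb-p$. Both signs of $\delta$ occur as $q\to\infty$. Set
\[
\Pi(x)=\prod_{j=0}^{q-1}k'(x+jb),\qquad R(x)=\frac{\Pi(x)}{w(x)}\sin\pi\big(\eta(x+\delta)-\alpha(x)\big).
\]
Since $\Pi(x+b)=\Pi(x)k'(x+\delta)/k'(x)$, Eq.~\eqref{W} gives
\[
R(x+b)-R(x)=\frac{\Pi(x)}{w(x)}\,Q_\delta(x),\qquad
Q_\delta(x)=[v(x)-v(x+\delta)]\sin\pi\alpha(x)\,\sin\pi\eta(x+\delta).
\]
Hence $\int_0^1\Pi Q_\delta/w\,dx=0$. The function $\log k'$ has bounded variation. The Denjoy-Koksma inequality\cite{Herman} gives $|\log\Pi-q\int\log k'|\le\mathrm{Var}(\log k')$, so $\sup\Pi/\inf\Pi$ is bounded independently of $q$.

Because of where the nodes lie, $\delta\,Q_\delta(x)\ge0$ whenever $x$ and $x+\delta$ are in the same half circle. The remaining $x$ have measure $2|\delta|$, and there $Q_\delta=o(1)$ by continuity of $v$ at $0$ and $\frac12$. Therefore
\begin{equation}
\int_0^1|Q_\delta|\,dx=o(|\delta|).\label{small}
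\end{equation}
If $v$ is strictly monotone on both halves, choose an interval inside one half, at positive distance from $Z_\alpha\cup Z_\eta\cup\{0,\frac12\}$. Both sines are bounded away from zero near it. It contributes at least a constant times $|\delta|$ to the integral, contradicting \eqref{small}.

If $v$ takes two values, it is constant near $0$ and $\frac12$. The same argument then gives $Q_\delta=0$ a.e. for small $|\delta|$. Let $z$ be a jump of $v$. Taking $\delta>0$ shows that $Z_\alpha$ contains a left neighborhood of $z$ or $Z_\eta$ contains a right neighborhood. Taking $\delta<0$ gives the same with left and right exchanged. As the arcs do not overlap, $z$ is interior to one of them.

Suppose that both jumps are interior to the same arc. Then $v$ equals a constant $v_0$ off that arc, and the corresponding barrier solves the recursion with the single map $F_{v_0-E}$. This circle map has rotation number $b$. A return to the arc gives it a periodic orbit, which is impossible for irrational $b$.

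Otherwise one jump $z$ is interior to $Z_\alpha$ and the other is interior to $Z_\eta$. The recursion holds for one-sided limits at every point. Thus, for $x\ne z$, $\eta$ is continuous at $x$ if and only if it is continuous at $x+b$. Both half orbits of $z$ enter the interior of $Z_\eta$, so $\eta$ is continuous at $z$ and at $z+b$. Two different values of $a$ then give the same $F_a(\eta(z))$, so $\eta(z)\in\Z$. This makes $w$ tend to zero at $z$, a contradiction.
\end{proof}

\begin{theorem}\label{one}
Let $v$ be a regular well and $b\in(0,1)$ irrational. Let $b_n\to b$. Let $v_n$ be uniformly bounded wells, each left- or right-continuous, with $v_n\to v$ a.e. There is a $\Delta>0$ such that, for all large $n$, some open interval of length $2\Delta$ avoids the spectrum of $h_{v_n,b_n,x}$ for every $x$ and has IDS equal to $b_n$. The same holds with IDS $1-b_n$.
\end{theorem}

The $b_n$ may be rational. Constant sequences show that the gaps with labels $b$ and $1-b$ of the incommensurate chain itself are open.

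\begin{proof}
The reflection $x\to-x$ exchanges the frequencies $b$ and $1-b$. The substitution $\psi_j\to(-1)^j\psi_j$, $v(x)\to-v(x+\frac12)$ exchanges the two values of the IDS. We may therefore take $b<\frac12$ and treat the value $b_n$. It suffices to find $\Delta$ along a subsequence of any given subsequence.

Lemma \ref{exist} gives barriers $\alpha_n,\eta_n$ at energies $E_n$. Choose them continuous from the same side as $v_n$, so that \eqref{bar} holds at every $x$. By Helly's theorem a subsequence converges to barriers $\alpha,\eta$ for some $(v,b,E)$. By Lemma \ref{rigid}, one limiting inequality is strict on a set of positive measure. Suppose that it is the first.

Pick $x_0\ne0,\frac12$ in that set where $v$, $\alpha$ and $\alpha(\cdot+b)$ are continuous. All the functions involved are monotone near $x_0$. Hence there are $\epsilon>0$ and an interval around $x_0$ on which, for all large $n$,
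\[
F_{v_n(x)-E_n}(\alpha_n(x))\ge\alpha_n(x+b_n)+\epsilon .
\]
Since $b$ is irrational, there is an $\ell$ such that any $\ell$ consecutive points of a $b_n$-orbit meet this interval, for large $n$. Let $\Phi_{x,E}$ be the composition of the $\ell$ Pr\"ufer maps starting at $x$. We have $F_a'\ge c$ for some $c\in(0,1)$ on the relevant range of $a$, so
\[
\Phi_{x,E_n}(\alpha_n(x))\ge\alpha_n(x+\ell b_n)+c^\ell\epsilon\qquad\text{for all }x .
\]
The map $\Phi_{x,E}$ is Lipschitz in $E$, uniformly in $n$ and $x$. Thus $\Phi_{x,E}(\alpha_n(x))\ge\alpha_n(x+\ell b_n)$ for $E\ge E_n-2\Delta$, with $\Delta>0$ independent of $n$.

The rotation number is therefore at least $b_n$ for $E\ge E_n-2\Delta$. The barrier $\eta_n$ shows that it is at most $b_n$ for $E\le E_n$. So the IDS is constant on $(E_n-2\Delta,E_n)$. For rational $b_n$ this excludes spectrum at every $x$. For irrational $b_n$ it does so at almost every $x$, and one-sided strong limits cover the rest. If the second inequality is the strict one, the same argument gives $(E_n,E_n+2\Delta)$.
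\end{proof}

\paragraph{Finite Interaction Strength.---}
The stability theorems of Refs.~\onlinecite{Hastings,DRS} do not apply directly, since bosonic hopping is unbounded. We combine Hastings' doubling of the fermions\cite{Hastings} with the exponential ansatz of Kirkwood and Thomas,\cite{KT} in the fixed-point form of Datta and Kennedy and of Yarotsky.\cite{DK,Yarotsky}

\begin{proposition}\label{finiteU}
Let $L\ge3$ and $0<N<L$. Replace $\lambda V_j$ in \eqref{H} by any real $u_j$ with $|u_j|\le V$. Suppose that, for some $\mu$ and every twist, the one-particle matrix has $N$ eigenvalues at most $\mu-\Delta$ and all others at least $\mu+\Delta$. Then there is a $U_0(V,\Delta)$ such that statements (i) and (ii) of Theorem \ref{main} hold for $U\ge U_0$. The ground state tends to the hard-core ground state as $U\to\infty$.
\end{proposition}

\begin{proof}
Constants $c$ below depend only on $V$ and $\Delta$.

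\emph{Step 1: separating multiple occupancy.} The cutoff $n_j\le N+1$ is exact in the sectors of interest. Embed $|n\rangle$ as $|s\rangle\otimes|d\rangle$, where $s=n\bmod2$, $d=0$ for $n\le1$, and $d=n$ otherwise. Extend $\hat b_j$ by zero to the unphysical states, and $\hat n_j$ as $s_j+(d_j-s_j)1_{d_j\ne0}$. Then $\hat{\mathcal H}-\mu\hat N$ extends to the self-adjoint operator
\[
H_{\rm hc}+\frac U2\sum_jd_j(d_j-1)+W,
\]
which preserves each physical number sector. Here $H_{\rm hc}$ is the hard-core Hamiltonian of the spins $s_j$. The site and bond terms in $W$ have no matrix element between states whose local $d$'s all vanish.

Each hopping term flips two adjacent spins. In the parity sector $(-1)^N$, a Jordan-Wigner transformation therefore makes every term even and of degree at most two in fermions $c_j$. Let $\tilde H(\theta)$ be the resulting expression, acting on the full fermion Fock space. In the opposite parity sector it represents the extended Hamiltonian with twist $\theta+\pi$. Its hard-core part is $c^\dagger hc$, with $\Delta\le|h|\le\Lambda/2$ and $\Lambda=4V+8$.

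Now conjugate by $U^{-\nu/2}$, where $\nu$ counts the sites with $d_j\ne0$. A term of $W$ acting on local $d$'s that all vanish gains a factor of at most $U^{-1/2}$. Otherwise it gains at most $U^{1/2}$, since one hop lowers $\nu$ by at most one. Its amplitude is then at most $cU^{1/2}(d_j+d_{j+1})$, which is at most $cU^{-1/2}$ times the local interaction energy.

\emph{Step 2: making the free part diagonally dominant.} Let $P$ and $Q$ be the negative and positive spectral projections of $h$. Add decoupled fermions $c'$ with matrix $-h$. Put $A=Qc+Pc'$ and $B^\dagger=Pc+Qc'$. Up to a constant, the free part has the one-particle matrix $|h|\oplus|h|^T=\Lambda-G$ in the modes $A,B$.

Let $\|\cdot\|_S$ be the largest absolute row or column sum. The Combes-Thomas estimate\cite{CT} bounds $\|(h-z)^{-1}\|_S$, uniformly in $L$, on contours at distance $\Delta/8$ from $\pm[\Delta,\Lambda/2]$. Cauchy's formula then bounds the norms of $P,Q,G^{-1}$ by $c$, and gives $\|G^m\|_S\le c(\Lambda-7\Delta/8)^m$. Put $\rho=\Lambda-3\Delta/4$ and fix $m\ge2$ with $\|G^m\|_S\le\rho^m$.

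Add further decoupled fermions with the matrices $\Lambda-\omega G$, one for each $m$th root of unity $\omega\ne1$. These need not be Hermitian, but their eigenvalues have real part at least $\Delta$. A Fourier transform turns $\bigoplus_\omega\omega G$ into a cyclic block shift with blocks $G$. Conjugating by $\mathrm{diag}\big((\rho G^{-1})^l\big)_{l=0}^{m-1}$ gives a shift $J$ with blocks $\rho,\dots,\rho,G^m/\rho^{m-1}$. Hence $\|J\|_S\le\rho$. This similarity lifts to Fock space and fixes the vacuum $\Omega$.

The enlarged Hamiltonian is now similar, up to a constant, to
\[
H=D-\hat J+\sum_XW_X .
\]
A \emph{mode} is a fermion mode or one of the variables $d_j$. For an occupation configuration $S$, we write $x\in S$ if the mode $x$ is excited. The diagonal operator $D$ assigns $\Lambda$ to each fermion and $Ud(d-1)/2$ to each $d$, and $\hat J$ is the second quantization of $J$. Each $W_X$ is even and acts on a set $X$ of at most four modes. Let $D_X$ be the part of $D$ in $X$. Step 1 and the bounds in $\|\cdot\|_S$ give
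\begin{equation}
\|W_X|S\rangle\|_{\ell^1}\le\varepsilon_X\big(1+D_X(S)\big),\qquad
\max_x\sum_{X\ni x}\varepsilon_X\le\varepsilon:=cU^{-1/2}.\label{rel}
\end{equation}

\emph{Step 3: the ground state.} Let $C_S$ be the product of fermion creation operators and operators $|d\rangle\langle0|$ with $C_S\Omega=|S\rangle$. Those with an even number of fermions commute with every $C_{S'}$. We seek an eigenvector $e^Z\Omega$, with $Z=\sum Z_SC_S$ summed over nonempty even $S$. Identifying $Z$ with $Z\Omega$, the eigenvalue equation reads
\begin{equation}
(D-\hat J)Z=-Y(Z),\label{KTeq}
\end{equation}
where $Y(Z)$ is the nonvacuum part of $\sum_Xe^{-Z}W_Xe^Z\Omega$. Use the norms
\[
|Z|_0=\max_x\sum_{S\ni x}|Z_S|,\qquad |Z|_1=\max_x\sum_{S\ni x}D(S)|Z_S| .
\]
If $(D-\hat J)Z=Y$, separating the hops into $x$ from the other hops gives
\[
\Big(1-\frac\rho\Lambda\Big)\sum_{S\ni x}D(S)|Z_S|\le|Y|_0+\rho\Big(|Z|_0-\sum_{S\ni x}|Z_S|\Big).
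\]
Take $U\ge2\Lambda$, so that $D(S)\ge\Lambda$. At an $x$ attaining $|Z|_0$ we get $(\Lambda-\rho)|Z|_0\le|Y|_0$. Inserting this for general $x$ gives $|Z|_1\le c|Y|_0$.

The nested commutator of $W_X$ with $C_{S_1},\dots,C_{S_k}$ vanishes unless every $S_i$ meets $X$. In that case, applied to $\Omega$, it is supported in $X\cup S_1\cup\dots\cup S_k$. By \eqref{rel} its $\ell^1$ norm is at most
\begin{equation}
4^k\varepsilon_X\prod_iD_X(S_i).\label{nested}
\end{equation}
We have $\sum_SD_X(S)|Z_S|\le4|Z|_1$ and $\sum_X\varepsilon_XD_X(S)\le\varepsilon D(S)$. Distinguish whether the marked mode $x$ lies in $X$ or in some $S_i$. This shows that the $k$-linear term of $Y$ has norm at most $\varepsilon(k+1)16^k/k!$ from $|\cdot|_1$ to $|\cdot|_0$. For small $\varepsilon$, Eq.~\eqref{KTeq} thus defines a contraction of the ball $|Z|_1\le1$. Let $Z$ be its fixed point and $\mathcal E$ the eigenvalue.

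\emph{Step 4: the gap.} For any nonempty $S$, of either parity,
\[
(e^{-Z}He^Z-\mathcal E)|S\rangle=(D-\hat J)|S\rangle+\sum_X[e^{-Z}W_Xe^Z,C_S]\Omega .
\]
By \eqref{nested} the last sum has $\ell^1$ norm at most $4e^{16}\varepsilon D(S)$. Also $\|\hat J|S\rangle\|_{\ell^1}\le\rho D(S)/\Lambda$. Require $4e^{16}\varepsilon\le\Delta/4\Lambda$, and apply Gershgorin's theorem by columns on the quotient by $\Omega$, in each parity sector. Every remaining eigenvalue has real part at least $\mathrm{Re}\,\mathcal E+\Delta\min_SD(S)/2\Lambda$. The minimum of $D(S)$ is at least $2\Lambda$ in the even sector and $\Lambda$ in the odd sector.

The added fermions are decoupled, so their eigenvalues add to those of $\tilde H(\theta)$. It follows that $\tilde H(\theta)$ has a unique ground state, of parity $(-1)^N$. Excitations cost at least $\Delta$ in the same parity sector and at least $\Delta/2$ in the other.

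At fixed $L$ this ground state is continuous in $U$, and it tends to the $N$-particle hard-core ground state as $U\to\infty$. The projection onto the physical $N$-particle sector commutes with $\tilde H(\theta)$. The ground state therefore lies in that sector for all $U\ge U_0$, which proves (i).

The bound for the other parity sector, applied to $\tilde H(\theta+\pi)$, gives
\[
E_{N\pm1}(\theta)\mp\mu\ge E_N(\theta+\pi)+\Delta/2 .
\]
Finally, $E_N(0)\le E_N(\theta)\le E_N(0)+\pi^2N/L^2$. The lower bound follows by taking the modulus of the wave function. The upper bound follows by spreading the twist evenly over the bonds and using the real untwisted ground state as a trial state. This proves (ii).
\end{proof}

\paragraph{From the Harper Model to the Fibonacci Model.---}
We now prove Theorem \ref{main}. The potential $\lambda V_j$ samples the well
\[
v_{\beta,b'}(x)=\lambda\,\frac{\tanh\{\beta[-\mathrm{sgn}(\lambda)\cos2\pi x-\cos\pi b']\}}{\tanh\beta}
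\]
at frequency $b'=p/L$. These wells are bounded by $2|\lambda|$ and are continuous for $\beta<\infty$. For $b'=b$ they are all regular: strictly monotone on both halves if $\beta<\infty$, and two-valued if $\beta=\infty$.

We claim that there are $\delta_0,\Delta>0$ such that the gap with IDS $b'$, common to all phases, has width at least $2\Delta$ whenever $|b'-b|<\delta_0$ and $\beta<\infty$. Otherwise the width would tend to zero along sequences $b_n\to b$ and $\beta_n\to\beta\in[0,\infty]$. Since $v_{\beta_n,b_n}\to v_{\beta,b}$ a.e., this would contradict Theorem \ref{one}.

At each twist the ring has one eigenvalue in each of the $L$ bands of the $L$-periodic operator. Exactly $p$ of these bands lie below the gap. Proposition \ref{finiteU} gives (i) and (ii) for $\beta<\infty$, with a single $U_0$. At fixed $L,\theta,\phi$ the Hamiltonian converges as $\beta\to\infty$, so both bounds also hold at $\beta=\infty$.

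At fixed $L$, the ground-state projection is jointly continuous in $\theta$, $\phi$, $\beta\in[0,\infty)$ and $1/U\in[0,1/U_0]$. Hence $C$ equals its value at $\beta=0$, $U=\infty$, where the ground state is a Slater determinant of the Harper model. For that model at reduced flux $p'/q'$, the gap above $r\ne q'/2$ bands is open for all $\lambda\ne0$.\cite{CEY} Its Chern number is the solution of $Cp'\equiv r\pmod{q'}$ with $|C|<q'/2$.\cite{TKNN} Decrease $\delta_0$ so that $q'\ge3$. Then $r=p'$ gives $C=1$. The same argument with IDS $1-b'$ has $r=q'-p'$ and gives $C=-1$. This completes the proof.

\paragraph{Conclusion.---}
We have proved that the strongly repulsive ICDW is a single gapped phase with $C=1$ from the Harper limit to the Fibonacci limit. The gap survives the thermodynamic limit at every irrational frequency and every nonzero modulation strength. The one-particle mechanism is the single-well shape of the modulation, and the particular form \eqref{V} plays no further role.

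The constants $\Delta$ and $U_0$ come from a compactness argument and are not explicit. In particular, we do not locate the lower boundary $U_c(\beta)$ of the phase, which was estimated numerically in Ref.~\onlinecite{MTK}. That boundary, and the fate of the gaps with $|C|>1$, are not settled here.

\end{document}
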